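\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Bn}{{\mathbb B}^n}
\newcommand{\Sn}{{\mathbb S}^{n-1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\title{The Exact Region of Stability for a Free Boundary Problem\\
Modelling Tumor Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the free boundary model of a nonnecrotic tumor with general
increasing consumption and proliferation rates. Its radial stationary solution
is known to be stable modulo translations if the surface tension coefficient
$\gamma$ exceeds a threshold $\gamma_*$ and the ratio $c$ of the diffusion and
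growth time scales is small. We remove the smallness assumption. The solution
is exponentially stable modulo translations if and only if $\gamma>\gamma_*$
and $c$ lies in an explicit finite union $\mathcal C$ of bounded open
intervals, independent of $\gamma$. For all other parameters outside finitely
many lines it is unstable. The threshold $\gamma_*$ is always the bifurcation
value of the second mode. For convex rates $\mathcal C$ is one interval. In
general no threshold in $c$ exists: stability can be lost and regained any
prescribed number of times.
\end{abstract}

\section{Introduction}

The subject of this paper is the free boundary problem
\begin{align}
c\,\partial_t\sigma&=\Delta\sigma-f(\sigma), && x\in\Omega(t),\ t>0,\label{p1}\\
-\Delta p&=g(\sigma), && x\in\Omega(t),\ t>0,\\
\sigma&=\bar\sigma,\quad p=\gamma\kappa, && x\in\partial\Omega(t),\ t>0,\\
{\mathbf V}&=-\partial_{\mathbf n}p, && x\in\partial\Omega(t),\ t>0,\\
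\sigma(\cdot,0)&=\sigma_0,\quad \Omega(0)=\Omega_0.\label{p5}
\end{align}
The unknowns are the tumor region $\Omega(t)\subset{\mathbb R}^n$, $n\ge2$, the
nutrient concentration $\sigma$ and the pressure $p$. We write ${\mathbf n}$,
${\mathbf V}$ and $\kappa$ for the outer normal, the normal velocity and the
mean curvature of $\partial\Omega(t)$, with $\kappa=1$ on the unit sphere. The
positive constants $\bar\sigma$, $\gamma$ and $c$ are the external nutrient
level, the surface tension coefficient, and the diffusion time measured in units
of the cell doubling time. The rates $f$ and $g$ satisfy the usual conditions:
\begin{itemize}
\item[(A1)] $f\in C^\infty[0,\infty)$, $f'>0$ and $f(0)=0$;
\item[(A2)] $g\in C^\infty[0,\infty)$, $g'>0$ and $g(\tilde\sigma)=0$ for some
$\tilde\sigma>0$;
\item[(A3)] $\tilde\sigma<\bar\sigma$.
\end{itemize}
Under these conditions there is exactly one radial stationary solution
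$(\sigma_s(r),p_s(r),\{r<R_s\})$, $r=|x|$, see \cite{Cui05,CE07}. One has
$\sigma_s>0$, and $\sigma_s'>0$ for $r>0$; neither $\sigma_s$ nor $R_s$ depends
on $c$ or $\gamma$. We ask for which pairs $(c,\gamma)$ this solution is stable.

Let us recall what is known. For linear $f$ and $g$, the radial problem was
studied by Friedman and Reitich \cite{FR}, and stability under non-radial
perturbations was proved for slow proliferation by Bazaliy and Friedman
\cite{BF}. Friedman and Hu \cite{FH1,FH2,FH3} found the exact stability
threshold in the proliferation coefficient for linear rates, $n=3$ and
$c=\gamma=1$. They showed that stability is lost through the second mode for
large $R_s$ and through a Hopf bifurcation for small $R_s$. Huang, Zhang and Hu
\cite{HZH1,HZH2} obtained the threshold for linear rates with a Robin boundary
condition. These sharp results rest on explicit formulas in Bessel functions.

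For general $f$ and $g$, Cui and Escher \cite{CE07,CE08} introduced the
bifurcation values $\gamma_k$, $k\ge2$, and proved that
$\gamma_*=\max_k\gamma_k$ is the stability threshold when $c=0$. Cui
\cite[Theorem 1.1]{Cui09} proved that for each $\gamma\ne\gamma_*$ there is
$c_0(\gamma)>0$ such that, for $0<c<c_0(\gamma)$, the solution is exponentially
stable modulo translations if $\gamma>\gamma_*$ and unstable if
$\gamma<\gamma_*$. His proof is a perturbation from $c=0$. We know of no result
on non-radial stability for general rates beyond this regime. Here we treat all
$c>0$ and $\gamma>0$.

To state the results we need some notation. The rescaling $x\to x/R_s$,
$p\to p/R_s^2$ replaces $(c,\gamma,f,g)$ by $(R_s^2c,R_s^{-3}\gamma,R_s^2f,g)$,
so we assume that $R_s=1$. Put
\[
a(r)=f'(\sigma_s(r)),\qquad b(r)=\sigma_s'(1)g'(\sigma_s(r)),\qquad
L_k=-\partial_r^2-\frac{n-1}{r}\partial_r+\frac{\lambda_k}{r^2}+a(r),
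\]
where $\lambda_k=k(k+n-2)$, $k=0,1,\dots$. For $\re z>-\min a$ let $w_k(r,z)$
be the bounded solution of $(L_k+z)w_k=0$ in $(0,1)$ with $w_k(1,z)=1$. Define
\begin{equation}\label{Hk}
H_k(z)=\int_0^1 b(r)w_k(r,z)r^{k+n-1}dr,\qquad m_k=-H_k'(0),\qquad
\beta_k=\frac{k(\lambda_k-\lambda_1)}{n-1},
\end{equation}
\begin{equation}\label{gk}
\gamma_k=\frac{H_1(0)-H_k(0)}{\beta_k}\quad(k\ge2),\qquad c_1=\frac1{m_1}.
\end{equation}
We shall see that $H_1(0)=g(\bar\sigma)$, so these $\gamma_k$ are the numbers
used in \cite{CE07,Cui09}. Next set $H(z)=H_0(z)-H_1(0)$ and define real
functions $P$, $T$ by
\[
H(iy)=P(y)-iyT(y),\qquad y>0.
\]
The function $P$ has finitely many positive zeros $y_1,\dots,y_N$
(Lemma \ref{radial}). Let $e_j=1$ if $P$ passes from positive to negative values
at $y_j$, let $e_j=-1$ in the opposite case, and let $e_j=0$ if $P$ does not
change sign there. We put
\begin{equation}\label{C}
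\Sigma=\{c_1\}\cup\Big\{\frac1{T(y_j)}:T(y_j)>0\Big\},\qquad
\mathcal C=\Big\{c\in(0,c_1)\setminus\Sigma:\sum_{j:\,cT(y_j)>1}e_j=0\Big\}.
\end{equation}
Thus $\Sigma$ is finite, $\mathcal C$ is a finite union of open intervals, and
neither depends on $\gamma$.

Fix $n<q<\infty$. For a small function $\rho$ on $\Sn$ let $\Pi\rho$ be its
harmonic extension to the unit ball $\Bn$, and let
$\Theta_\rho(x)=(1+\Pi\rho(x))x$. We represent a state $(\sigma,\Omega)$, where
$\Omega=\{r<1+\rho(\omega),\ \omega\in\Sn\}$, by
\[
U=(u,\rho)=(\sigma\circ\Theta_\rho-\sigma_s,\rho)\in
X_0=\big(W^{2,q}(\Bn)\cap W^{1,q}_0(\Bn)\big)\times B^{4-1/q}_{qq}(\Sn).
\]
The stationary solution is then $U=0$. Let $Z(\xi)\in X_0$ represent its
translate by $\xi\in{\mathbb R}^n$, $|\xi|\le\xi_0$, with $\xi_0$ small and
fixed. We call it \emph{exponentially stable modulo translations} if there are
$\eps,C,\mu>0$ such that each solution with $\|U(0)\|_{X_0}<\eps$ is global and
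satisfies, for some $\xi$,
\begin{equation}\label{exp}
\|U(t)-Z(\xi)\|_{X_0}\le Ce^{-\mu t},\qquad t\ge0 .
\end{equation}
We call it \emph{unstable} if there is $\delta>0$ such that some solutions with
arbitrarily small $\|U(0)\|_{X_0}$ reach distance $\delta$ from the set of all
the translates $Z(\xi)$.

\begin{theorem}\label{T1}
Assume {\rm(A1)--(A3)}. The sequence $k\gamma_k$ is positive and strictly
decreasing, so that $\gamma_*=\gamma_2$. For all $c>0$ and $\gamma>0$ the
following hold.

{\rm(i)} The stationary solution is exponentially stable modulo translations if
and only if
\[
\gamma>\gamma_2\quad\text{and}\quad c\in\mathcal C .
\]
In this case $|\xi|+e^{\mu t}\|U(t)-Z(\xi)\|_{X_0}\le C\|U(0)\|_{X_0}$. Moreover,
for $t\ge1$ the functions $\sigma\circ\Theta_\rho$, $p\circ\Theta_\rho$ and
$\rho$ are smooth and converge exponentially in every $C^k$ norm.

{\rm(ii)} It is unstable if $\gamma<\gamma_2$, or $c>c_1$, or
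$c\notin\mathcal C\cup\Sigma$.

{\rm(iii)} $\mathcal C$ contains $(0,1/m_0)$. In particular it contains every
$c>0$ with
\begin{equation}\label{explicit}
c\,f(\bar\sigma)\max_{[0,\bar\sigma]}g'\le n^3(n+2).
\end{equation}
\end{theorem}

For general $R_s$ the left side of \eqref{explicit} is multiplied by $R_s^4$.
One would like $\mathcal C$ to be an interval, so that the region of stability
is a rectangle. This is true for convex rates.

\begin{theorem}\label{T2}
Assume in addition that $f$ and $g$ are convex on $[0,\bar\sigma]$. Then $P$
has exactly one positive zero $y_1$, and $c_H=1/T(y_1)$ is positive. With
$c_*=\min\{c_1,c_H\}$ we have $\mathcal C=(0,c_*)$, and the stationary solution
is unstable for all $c>c_*$ and $\gamma>0$. In every dimension there are such
rates with $c_1<c_H$.
\end{theorem}

For general rates it is false, in the following strong sense.

\begin{theorem}\label{T3}
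Let $n\ge2$ and let $K_s$, $K_u$ be disjoint compact subsets of $(0,\infty)$.
There exist $f$, $g$, $\bar\sigma$ satisfying {\rm(A1)--(A3)}, with $R_s=1$,
such that the stationary solution is exponentially stable modulo translations
for all $c\in K_s$, $\gamma>\gamma_2$, and unstable for all $c\in K_u$,
$\gamma>0$.
\end{theorem}

\begin{remark}
At $c=c_1$ a real eigenvalue of the first mode passes through the translation
eigenvalue $0$. The corresponding critical value already appears for linear
rates, where it lies beyond the stability threshold; see
\cite[Section 2]{HZH2}. By Theorem \ref{T2} it can be the true threshold for
nonlinear rates. For $c_1<c<c_H$ the radial mode is linearly stable, and yet no
amount of surface tension stabilizes the tumor.
\end{remark}

\begin{remark}
On the lines $\gamma=\gamma_2$ and $c\in\Sigma$ we prove that exponential
stability fails. At those points of these lines where no eigenvalue has
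positive real part, we do not decide whether a weaker form of stability holds.
\end{remark}

The main point in Theorem \ref{T1} is that each $H_k$ is the Laplace transform
of a positive measure, whose mass and first moment decrease in $k$. This takes
the place of the Bessel function identities, and shows that the modes $0$, $1$
and $2$ control all the others for every $c$.

Section 2 contains an abstract stability criterion. In Section 3 we write
\eqref{p1}--\eqref{p5} as an equation in a Banach space, and in Section 4 we
linearize it; these two steps follow the scheme of \cite{Cui09}, in spaces of
lower regularity. Section 5 studies the spectrum. The three theorems are proved
in Sections 6--8.

\section{An abstract result}

In this section $X_0\hookrightarrow X$ are real Banach spaces with dense and
compact embedding, $\|\cdot\|$ is the norm of $X_0$, and $\mathcal O$ is an
open ball about $0$ in $X_0$. We consider the equation $U'=F(U)$ under two
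assumptions.
\begin{itemize}
\item[(B1)] $F\in C^\infty(\mathcal O,X)$, each derivative of $F$ is bounded,
and $A=F'(0)$ with domain $X_0$ generates an analytic semigroup in $X$.
\item[(B2)] $Z$ is a smooth embedding of
$\{\xi\in{\mathbb R}^n:|\xi|\le\xi_0\}$ into $\mathcal O$, with $Z(0)=0$ and
$F\circ Z=0$.
\end{itemize}
Let $\mathcal M$ be the image of $Z$ and let
$E=Z'(0){\mathbb R}^n\subset\ker A$. The spectrum of $A$ consists of
eigenvalues, and each right half-plane contains finitely many of them. Stability
and instability are defined as in Section 1.

\begin{theorem}\label{abs}
Assume {\rm(B1), (B2)}. The zero solution is exponentially stable modulo
translations if and only if
\begin{equation}\label{S}
\ker A^2=E,\quad\text{and every nonzero eigenvalue of $A$ has negative real part.}
\end{equation}
In this case small solutions satisfy
$|\xi|+e^{\mu t}\|U(t)-Z(\xi)\|\le C\|U(0)\|$, and each derivative $U^{(j)}$ is
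bounded in $X_0$ on $[1,\infty)$. If $A$ has an eigenvalue with positive real
part, the zero solution is unstable.
\end{theorem}

The sufficiency of \eqref{S} is a form of the generalized principle of
linearized stability, see \cite[Theorem 2.1]{Cui09} and \cite{PSZ}. The
instability argument is of the kind found in \cite[Section 5.1]{Henry}. We give
a proof because we also need the critical cases.

\begin{proof}
\emph{Step 1: local estimates.} Fix $\tau>0$ and $\alpha\in(0,1)$. Let
$C^\alpha_\alpha(X)$ be the space of bounded $h:(0,\tau]\to X$ such that
$t^\alpha h(t)$ is uniformly $\alpha$-H\"older continuous. By
\cite[Theorem 4.3.5 and Corollary 4.3.6]{Lun},
\[
\Big\|e^{tA}U_0+\int_0^te^{(t-s)A}h(s)\,ds\Big\|_{C^\alpha_\alpha(X_0)}
\le C\big(\|U_0\|+\|h\|_{C^\alpha_\alpha(X)}\big).
\]
Let $\mathcal N(U)=F(U)-AU$. Since $\mathcal N'(0)=0$, this defines a smooth map
from a small ball of radius $\delta$ in $C^\alpha_\alpha(X_0)$ to
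$C^\alpha_\alpha(X)$, with Lipschitz constant $O(\delta)$. The contraction
principle gives a solution on $[0,\tau]$ for small $U_0$. It belongs to
$C([0,\tau],X_0)\cap C^1([0,\tau],X)\cap C^\alpha_\alpha(X_0)$ and is unique in
this class \cite[Theorem 8.1.1]{Lun}; solutions are always understood in this
sense. For two solutions with small data the same estimates give
\begin{equation}\label{quad}
\sup_{0\le t\le\tau}\|U(t)-\tilde U(t)-e^{tA}(U_0-\tilde U_0)\|
\le C_\tau(\|U_0\|+\|\tilde U_0\|)\|U_0-\tilde U_0\|.
\end{equation}
We also use the parameter trick of Angenent \cite{Ang}. For $\theta$ near $1$,
the function $V(t)=U(\theta t)$ is the fixed point of the same contraction with
$\mathcal N(V)$ replaced by $(\theta-1)AV+\theta\mathcal N(V)$. Hence it is
smooth in $\theta$, with bounds uniform in small $U_0$. Evaluation at $t=1$
yields $\|U^{(j)}(1)\|\le C_j$. So all time derivatives of a solution that stays
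small are bounded on $[1,\infty)$.

\emph{Step 2: \eqref{S} holds.} The spectral projection $\mathbb P$ of the
eigenvalue $0$ has range $E$. Choose $\tau$ such that
$\|e^{\tau A}V\|\le\frac14\|V\|$ for $V\in X_0\cap\ker\mathbb P$. The map
$(\xi,V)\mapsto Z(\xi)+V$ is a local diffeomorphism from
${\mathbb R}^n\times(X_0\cap\ker\mathbb P)$ to $X_0$ at the origin. Write
$U(j\tau)=Z(\xi_j)+V_j$. By \eqref{quad} with $\tilde U\equiv Z(\xi_j)$,
\[
U((j+1)\tau)=Z(\xi_j)+e^{\tau A}V_j+O\big((|\xi_j|+\|V_j\|)\|V_j\|\big).
\]
If $|\xi_j|+\|V_j\|$ is small, it follows that $\|V_{j+1}\|\le\frac12\|V_j\|$
and $|\xi_{j+1}-\xi_j|\le\frac12\|V_j\|$. Thus $|\xi_j|+\|V_j\|$ does not
increase, the solution is global, and $V_j\to0$, $\xi_j\to\xi$ geometrically.
With \eqref{quad} for the intermediate times, this gives the asserted estimate.

\emph{Step 3: \eqref{S} fails.} Let $s\ge0$ be the largest real part of an
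eigenvalue. Put $\nu=s$ if $s>0$, and let $\nu>0$ be arbitrary if $s=0$. There
are $V\in X_0$ and $K,d>0$ with
\[
\|e^{tA}V\|\le Ke^{\nu t},\qquad \dist(e^{tA}V,E)\ge de^{st}\qquad(t\ge0).
\]
Indeed, if a nonzero eigenvalue has real part $s$, take $V\ne0$ in the span of
the real and imaginary parts of an eigenvector; this span meets $E$ only in $0$.
Otherwise $s=0$ and $\ker A^2\ne E$. Then there is $V\notin E$ with $AV\in E$,
and $e^{tA}V=V+tAV$.

Let $U(0)=\eps V$. We use \eqref{quad} with $\tau=1$, $\tilde U=0$, and the bound
$\|e^{tA}\|_{L(X_0)}\le Ce^{3\nu t/2}$. For a small fixed $\delta$, induction on
$j$ shows that as long as $\eps e^{\nu j}\le\delta$ we have
$\|U(j)\|\le2K\eps e^{\nu j}$ and
\[
\|U(j)-\eps e^{jA}V\|\le C\sum_{i<j}e^{3\nu(j-1-i)/2}\|U(i)\|^2
\le C\eps^2e^{2\nu j}.
\]
A point $Z(\xi)$ of $\mathcal M$ nearest to $U(j)$ has $|\xi|\le C\|U(j)\|$, and
$\dist(Z(\xi),E)\le C|\xi|^2$. Therefore
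\begin{equation}\label{far}
\dist(U(j),\mathcal M)\ge d\eps e^{sj}-C\eps^2e^{2\nu j}
\qquad\text{if }\eps e^{\nu j}\le\delta .
\end{equation}
If $s>0$, decrease $\delta$ so that $C\delta\le d/2$, take $\eps=\delta e^{-sj}$
and let $j\to\infty$. The distance in \eqref{far} is at least $d\delta/2$. This
proves instability and excludes \eqref{exp}. If $s=0$ and \eqref{exp} holds,
take $\nu=\mu/8$ and $\eps=e^{-\mu j/2}$. Then \eqref{far} gives
$de^{-\mu j/2}\le Ce^{-3\mu j/4}+Ce^{-\mu j}$ for all large $j$, which is
impossible.
\end{proof}

\section{Reduction of the problem}

From now on $X_0$ is the space of Section 1 and
$X=L^q(\Bn)\times B^{1-1/q}_{qq}(\Sn)$. For $j\ge1$ the operator $\Pi$ is bounded
from $B^{j-1/q}_{qq}(\Sn)$ to $W^{j,q}(\Bn)$. Since $q>n$, both spaces are Banach
algebras on which smooth functions act smoothly by composition. For $\rho$ small
in $B^{4-1/q}_{qq}(\Sn)$, the map $\Theta_\rho$ is a $C^3$ diffeomorphism of the
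closed unit ball onto $\{r\le1+\rho(\omega)\}$. Put
\[
\nabla_\rho h=(\nabla(h\circ\Theta_\rho^{-1}))\circ\Theta_\rho,\qquad
\Delta_\rho h=(\Delta(h\circ\Theta_\rho^{-1}))\circ\Theta_\rho ,
\]
and let $\mathcal K(\rho)$ be the mean curvature of $\{r=1+\rho\}$ as a function
on $\Sn$. With $v=p\circ\Theta_\rho$, the chain rule turns
\eqref{p1}--\eqref{p5} into the initial value problem for
\begin{align}
\partial_tu&=c^{-1}\big[\Delta_\rho(\sigma_s+u)-f(\sigma_s+u)\big]
+\big(x\cdot\nabla_\rho(\sigma_s+u)\big)\Pi\partial_t\rho,
\qquad u|_{\Sn}=0,\label{eu}\\
-\Delta_\rho v&=g(\sigma_s+u),\qquad v|_{\Sn}=\gamma\mathcal K(\rho),\label{ev}\\
\partial_t\rho&=-\nabla_\rho v|_{\Sn}\cdot
\Big(\omega-\frac{\nabla_\omega\rho}{1+\rho}\Big).\label{er}
\end{align}
We solve \eqref{ev} for $v$, insert the result in \eqref{er}, and insert
\eqref{er} in \eqref{eu}. This gives an equation $U'=\mathbb F(U)$.

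\begin{lemma}\label{smooth}
On a small ball $\mathcal O\subset X_0$ the map $\mathbb F:\mathcal O\to X$ is
smooth with bounded derivatives, and {\rm(B2)} holds.
\end{lemma}

\begin{proof}
By the algebra properties, the objects
\[
\nabla_\rho\in L(W^{2,q},W^{1,q}),\qquad \Delta_\rho\in L(W^{2,q},L^q),\qquad
\mathcal K(\rho)\in B^{2-1/q}_{qq}
\]
depend smoothly on $\rho$, and $f(\sigma_s+u)$, $g(\sigma_s+u)$ depend smoothly
on $u$. The operator
$(\Delta_\rho,\mathrm{trace}):W^{2,q}\to L^q\times B^{2-1/q}_{qq}$ is invertible
at $\rho=0$, hence nearby. So $v\in W^{2,q}$ is a smooth function of $U$. The
right side of \eqref{er} is then smooth with values in $B^{1-1/q}_{qq}$, and
that of \eqref{eu} with values in $L^q$. All these maps have bounded derivatives
on a fixed small ball. Finally,
\[
Z(\xi)=\big(\sigma_s(|\Theta_{\rho_\xi}-\xi|)-\sigma_s,\ \rho_\xi\big),\qquad
\rho_\xi(\omega)=\xi\cdot\omega+\sqrt{1-|\xi|^2+(\xi\cdot\omega)^2}-1 .
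\]
This is smooth in $\xi$. The second component of $Z'(0)\xi$ is
$\xi\cdot\omega$, so $Z'(0)$ is injective. Translation invariance gives
$\mathbb F\circ Z=0$.
\end{proof}

\begin{lemma}\label{boot}
Let $U$ be a solution that stays small in $X_0$ and whose time derivatives are
all bounded in $X_0$ on $[1,\infty)$. Then $u$, $v$ and $\rho$ are bounded in
every $C^k$ norm for $t\ge1$.
\end{lemma}

\begin{proof}
Let $\alpha=1-n/q$. Let $\mathcal H^k$ be the class of functions which, together
with each of their time derivatives, are bounded in $C^{k+\alpha}$ for $t\ge1$.
By Sobolev embedding, the statement ``$\rho\in\mathcal H^k$ and
$u,v\in\mathcal H^{k-2}$'' holds for $k=3$. Suppose that it holds for some
$k\ge3$. The coefficients of $\nabla_\rho$ and $\Delta_\rho$ then lie in
$\mathcal H^{k-1}$ and $\mathcal H^{k-2}$ respectively. We apply Schauder theory
at fixed $t$ to three linear elliptic problems, and successively to their time
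derivatives.

First, \eqref{eu} is a Dirichlet problem for $u$ with source
$c\,\partial_tu+f(\sigma_s+u)\in\mathcal H^{k-2}$, so $u\in\mathcal H^k$. Second,
the interior equation in \eqref{ev} and the condition \eqref{er} form an oblique
derivative problem for $v$, so $v\in\mathcal H^k$. Third,
$\gamma\mathcal K(\rho)=v$ is an elliptic equation on $\Sn$, linear in the second
derivatives of $\rho$, with coefficients and source in $\mathcal H^{k-1}$. Hence
$\rho\in\mathcal H^{k+1}$, and the statement holds for $k+1$.
\end{proof}

\section{Calculation of $\mathbb F'(0)$}

Let $A=\mathbb F'(0)$. Define an automorphism $\mathbb T$ of $X$ by
\[
\mathbb T(u,\rho)=(\phi,\rho),\qquad
\phi=\frac{r\sigma_s'(r)\Pi\rho-u}{\sigma_s'(1)} .
\]
It maps $X_0$ onto the space of pairs
$(\phi,\rho)\in W^{2,q}\times B^{4-1/q}_{qq}$ with $\phi|_{\Sn}=\rho$.

\begin{lemma}\label{lin}
The operator $\mathbb M=\mathbb TA\mathbb T^{-1}$ is given by
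\[
\mathbb M(\phi,\rho)=\big(c^{-1}(\Delta-a)\phi,\
g(\bar\sigma)\rho-\partial_r\psi|_{\Sn}\big),
\]
where $\Delta\psi=b\phi$ in $\Bn$ and
$\psi=-\gamma\big(\rho+\frac1{n-1}\Delta_\omega\rho\big)$ on $\Sn$. Moreover,
$A$ with domain $X_0$ generates an analytic semigroup in $X$.
\end{lemma}

\begin{proof}
A dot will denote the derivative at $0$ in the direction $(u,\rho)$. For smooth
$h$ we differentiate
$\Delta_\rho(h\circ\Theta_\rho)=(\Delta h)\circ\Theta_\rho$ and obtain
\[
\dot\Delta h=-\Delta(\Pi\rho\;x\cdot\nabla h)+\Pi\rho\;x\cdot\nabla(\Delta h).
\]
The same identity holds with $\nabla$ in place of $\Delta$. With $h=\sigma_s$ it
shows that the bracket in \eqref{eu} has derivative
$-\sigma_s'(1)(\Delta-a)\phi$. With $h=p_s$ it shows that
$\psi=\dot v-rp_s'\Pi\rho$ satisfies $\Delta\psi=b\phi$. The boundary value of
$\psi$ comes from $p_s'(1)=0$ and
$\mathcal K'(0)\rho=-\rho-\frac1{n-1}\Delta_\omega\rho$. Since
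$p_s''(1)=-g(\bar\sigma)$, the two components of $A(u,\rho)$ are
\[
A_2=g(\bar\sigma)\rho-\partial_r\psi|_{\Sn},\qquad
A_1=-c^{-1}\sigma_s'(1)(\Delta-a)\phi+r\sigma_s'\,\Pi A_2 .
\]
This is the formula for $\mathbb M$.

Let $\mathcal B\rho=\frac{\gamma}{n-1}\partial_r\Pi(\Delta_\omega\rho)|_{\Sn}$.
This is a classical pseudodifferential operator on $\Sn$ with negative principal
symbol $-\gamma|\zeta|^3/(n-1)$. By the resolvent estimates for such operators
(\cite{Seeley}; cf.\ \cite{CE08,Cui09}), it generates an analytic semigroup in
$B^{1-1/q}_{qq}$ with domain $B^{4-1/q}_{qq}$. Hence
$\mathrm{diag}(c^{-1}\Delta,\mathcal B)$ with domain $X_0$ generates one in $X$.
Its difference from $A$ is bounded from $X_0$ to
$W^{1,q}\times B^{2-1/q}_{qq}$, and so compact from $X_0$ to $X$. As $X$ is
reflexive, this difference has relative bound zero, and the last assertion
follows.
\end{proof}

Thus (B1) and (B2) hold for all $c,\gamma>0$.

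Let $Y$ be a real spherical harmonic of degree $k$, normalized in $L^2(\Sn)$, and
write $h_Y=\int_{\Sn}hY\,d\omega$. Green's formula for $\psi$ and the harmonic
function $r^kY$ shows that the $Y$-component of $\mathbb M(\phi,\rho)$ is
\begin{equation}\label{modeM}
\Big(-c^{-1}L_k\phi_Y,\quad
(g(\bar\sigma)-\gamma\beta_k)\rho_Y-\int_0^1b\,\phi_Y\,r^{k+n-1}dr\Big).
\end{equation}

\section{The spectrum of $\mathbb F'(0)$}

We abbreviate $w_k=w_k(\cdot,0)$ and put $v_k=-\partial_zw_k(\cdot,0)$. Then
\[
L_kv_k=w_k,\qquad v_k(1)=0,\qquad m_k=\int_0^1b\,v_k\,r^{k+n-1}dr .
\]

\begin{lemma}\label{laplace}
For $0<r<1$ the function $w_k(r,\cdot)$ is the Laplace transform of a positive
measure. For $\re z\ge0$,
\begin{equation}\label{lip}
|H_k(z)|\le H_k(0),\qquad |H_k(z)-H_k(0)|\le m_k|z|,
\end{equation}
and $H_k(z)\to0$ as $|z|\to\infty$. Moreover $H_1(0)=g(\bar\sigma)$.
\end{lemma}

\begin{proof}
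Conjugation by $r^k$ turns $L_k$ into $-\Delta+a$ on radial functions in the unit
ball of ${\mathbb R}^{n+2k}$. Hence $w_k>0$ in $(0,1]$. Also $L_k$, with the
Dirichlet condition at $r=1$, is a positive self-adjoint operator in
$L^2(r^{n-1}dr)$ whose semigroup preserves positivity. The maximum principle
gives $e^{-tL_k}w_k\le w_k$. Therefore $\Psi(\cdot,t)=w_k-e^{-tL_k}w_k$ is
nondecreasing in $t$. It starts from $0$ and tends to $w_k$ at the rate
$O(e^{-t\min a})$. Now
\[
w_k(\cdot,z)=w_k-z(L_k+z)^{-1}w_k=\int_0^\infty e^{-zt}\,d_t\Psi(\cdot,t).
\]
The second expression gives $v_k=\int t\,d_t\Psi>0$. It also gives \eqref{lip},
because $|e^{-zt}|\le1$ and $|e^{-zt}-1|\le|z|t$. The first expression and the
spectral theorem give $w_k(\cdot,z)\to0$ in $L^2(r^{n-1}dr)$ as
$|z|\to\infty$, $\re z\ge0$.

Differentiating $\Delta\sigma_s=f(\sigma_s)$ in $r$, we find
$w_1=\sigma_s'/\sigma_s'(1)$. Since $\int_0^1g(\sigma_s)r^{n-1}dr=-p_s'(1)=0$,
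integration by parts yields
$H_1(0)=\int_0^1(g(\sigma_s))'r^n\,dr=g(\bar\sigma)$.
\end{proof}

\begin{lemma}\label{mono}
In $(0,1)$ we have $w_k>w_{k+1}$ and $v_k>v_{k+1}$ for all $k\ge0$. The sequences
$H_k(0)$, $m_k$ $(k\ge0)$ and $k\gamma_k$ $(k\ge2)$ are positive and strictly
decreasing.
\end{lemma}

\begin{proof}
If $h\in C[0,1]\cap C^2(0,1)$ is nonnegative at both endpoints and $L_kh>0$, then
$h>0$ in $(0,1)$, since $L_kh\le0$ at a nonpositive interior minimum. Note that
$w_k(0)=v_k(0)=0$ for $k\ge1$. The identities
\begin{align*}
L_k(w_k-w_{k+1})&=(\lambda_{k+1}-\lambda_k)r^{-2}w_{k+1},\\
L_k(v_k-v_{k+1})&=w_k-w_{k+1}+(\lambda_{k+1}-\lambda_k)r^{-2}v_{k+1}
\end{align*}
now give the pointwise inequalities, and with them the assertions on $H_k(0)$
and $m_k$.

For $k\ge2$ let $d_k=(w_1-w_k)/(\lambda_k-\lambda_1)$. It vanishes at $0$ and
$1$, and $L_1d_k=r^{-2}w_k$. Hence $d_k>d_{k+1}>0$. Since
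$\lambda_k-\lambda_1=(k-1)(k+n-1)$,
\[
\frac{k\gamma_k}{n-1}
=\int_0^1 b\,\frac{rw_1-r^kw_k}{\lambda_k-\lambda_1}\,r^{n-1}dr
=\int_0^1b\Big[r^kd_k+\frac{r(1-r)w_1}{k+n-1}\cdot
\frac{1+r+\dots+r^{k-2}}{k-1}\Big]r^{n-1}dr .
\]
Both terms in the bracket are positive and strictly decreasing in $k$.
\end{proof}

We introduce the characteristic functions
\[
D_k(\lambda)=\lambda+\gamma\beta_k+H_k(c\lambda)-H_1(0).
\]
For linear rates they correspond to those of \cite{FH1}. Observe that
\begin{equation}\label{D0}
D_0(0)>0,\qquad D_1(0)=0,\qquad D_k(0)=\beta_k(\gamma-\gamma_k)\quad(k\ge2).
\end{equation}

\begin{lemma}\label{char}
{\rm(i)} A number $\lambda$ with $\re\lambda\ge0$ is an eigenvalue of $A$ if and
only if $D_k(\lambda)=0$ for some $k\ge0$.

{\rm(ii)} If $\gamma=\gamma_2$ or $c=c_1$, then $\ker A^2\ne E$. If
$\gamma>\gamma_2$ and $c\ne c_1$, then $\ker A^2=E$.
\end{lemma}

\begin{proof}
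By \eqref{modeM}, the equation $\mathbb M(\phi,\rho)=\lambda(\phi,\rho)$ is
equivalent to
\[
\phi_Y=\rho_Y\,w_k(\cdot,c\lambda),\qquad D_k(\lambda)\rho_Y=0
\]
for all $k$ and all $Y$ of degree $k$. If $D_k(\lambda)=0$, then
$(w_k(\cdot,c\lambda)Y,Y)$ is a smooth eigenvector. This proves (i).

By \eqref{D0}, we have $\dim\ker A>n$ if $\gamma=\gamma_2$. If $c=c_1$ and $Y$
has degree one, then $\mathbb M(-cv_1Y,0)=(w_1Y,Y)\in\ker\mathbb M$, so that
$\ker A^2\ne\ker A$. In both cases $\ker A^2\neq E$.

Now let $\gamma>\gamma_2$. By \eqref{D0} and Lemma \ref{mono}, $\ker\mathbb M$
consists of the multiples of the pairs $(w_1Y,Y)$ with $Y$ of degree one. It has
dimension $n$, so $\ker A=E$. Suppose that $\mathbb M(\phi,\rho)=(w_1Y,Y)$. The
first entry of \eqref{modeM} gives $\phi_Y=\rho_Yw_1-cv_1$, and the second then
gives $cm_1=1$. Thus $\ker A^2=\ker A$ if $c\ne c_1$.
\end{proof}

\begin{lemma}\label{nonradial}
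{\rm(i)} If $\gamma<\gamma_2$, then $D_2$ has a positive zero.

{\rm(ii)} If $c>c_1$, then $D_1$ has a positive zero.

{\rm(iii)} If $\gamma>\gamma_2$ and $c<c_1$, then no $D_k$ with $k\ge1$ has a
zero $\lambda\ne0$ with $\re\lambda\ge0$.
\end{lemma}

\begin{proof}
By \eqref{lip}, $D_k(\lambda)\to+\infty$ as $\lambda\to+\infty$. In case (i) we
have $D_2(0)<0$. In case (ii) we have $D_1(0)=0$ and $D_1'(0)=1-cm_1<0$. In case
(iii) we have $D_k(0)\ge0$, so $|\lambda+D_k(0)|\ge|\lambda|$. By \eqref{lip}
and Lemma \ref{mono},
\[
|D_k(\lambda)|\ge|\lambda+D_k(0)|-|H_k(c\lambda)-H_k(0)|
\ge(1-cm_k)|\lambda|\ge(1-cm_1)|\lambda|>0 .\qedhere
\]
\end{proof}

It remains to treat the radial mode, for which $cD_0(z/c)=z+cH(z)$. We count its
zeros as in the Nyquist criterion.

\begin{lemma}\label{radial}
The set of positive zeros of $P$ is finite and nonempty. The function $z+cH(z)$
has a zero on the imaginary axis if and only if $cT(y_j)=1$ for some $j$.
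Otherwise it has exactly $2\sum_{j:\,cT(y_j)>1}e_j$ zeros in $\re z>0$, counted
with multiplicity.
\end{lemma}

\begin{proof}
The function $P$ is real analytic on $[0,\infty)$, $P(0)=H(0)>0$, and
$P(y)\to-H_1(0)<0$ as $y\to\infty$. This gives the first assertion. The second
follows from
\[
\Gamma(y):=iy+cH(iy)=cP(y)+iy(1-cT(y)).
\]
Suppose that $\Gamma$ does not vanish. It starts on the positive real axis, and
$\Gamma(y)/y\to i$ as $y\to\infty$. It meets the negative imaginary axis exactly
at those $y_j$ with $cT(y_j)>1$. There it crosses clockwise if $e_j=1$,
counterclockwise if $e_j=-1$, and does not cross if $e_j=0$. So its argument
changes on $[0,\infty)$ by $\vartheta=\frac\pi2-2\pi\sum_{cT(y_j)>1}e_j$. Since
$H$ is bounded in $\re z\ge0$ and $H(\bar z)=\overline{H(z)}$, the argument
principle on large half-discs gives $(\pi-2\vartheta)/(2\pi)$ zeros.
\end{proof}

\section{The proof of Theorem \ref{T1}}

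The assertion on $k\gamma_k$ is in Lemma \ref{mono}. Every pair $(c,\gamma)$
falls under at least one of the following three cases.

Suppose that $\gamma>\gamma_2$ and $c\in\mathcal C$. Lemmas \ref{char},
\ref{nonradial}(iii) and \ref{radial} show that \eqref{S} holds, so Theorem
\ref{abs} gives exponential stability with the stated estimate. The function $v$
converges exponentially in $W^{2,q}$, being a smooth function of $U$. Lemma
\ref{boot} and the inequality
$\|h\|_{C^k}\le C\|h\|_{C^0}^{1/2}\|h\|_{C^{2k}}^{1/2}$ then give exponential
convergence of $u$, $v$, $\rho$ in every $C^k$.

Suppose that $\gamma<\gamma_2$, or $c>c_1$, or $c\notin\mathcal C\cup\Sigma$. By
Lemma \ref{nonradial}(i), (ii) or Lemma \ref{radial}, one of $D_2$, $D_1$, $D_0$
has a zero with positive real part. By Lemma \ref{char} and Theorem \ref{abs},
the stationary solution is unstable and not exponentially stable.

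Suppose that $\gamma=\gamma_2$ or $c\in\Sigma$. By Lemmas \ref{char} and
\ref{radial}, either $\ker A^2\ne E$ or $A$ has a nonzero imaginary eigenvalue.
So \eqref{S} fails, and exponential stability fails with it. This proves (i) and
(ii).

For (iii), note that $|T(y)|\le m_0$ by \eqref{lip}, and $m_0>m_1$. If
$c<1/m_0$, then $c<c_1$, $c\notin\Sigma$, and the sum in \eqref{C} is empty.
Hence $c\in\mathcal C$. Finally, $-\Delta v_0\le w_0\le1$ gives
$v_0\le(1-r^2)/(2n)$, and
$\sigma_s'(1)=\int_0^1f(\sigma_s)r^{n-1}dr<f(\bar\sigma)/n$. Therefore
\[
m_0<\frac{f(\bar\sigma)}{n}\max_{[0,\bar\sigma]}g'
\int_0^1\frac{1-r^2}{2n}\,r^{n-1}dr
=\frac{f(\bar\sigma)\max_{[0,\bar\sigma]}g'}{n^3(n+2)},
\]
and \eqref{explicit} implies $c<1/m_0$. \qed

\section{The proof of Theorem \ref{T2}}

If $f$ and $g$ are convex, then $a$ and $b$ are nondecreasing. We shall deduce
that all residues of $H_0$ are positive. The next lemma uses a monotone quantity
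in the spirit of the Sonin--P\'olya theorem.

\begin{lemma}\label{sign}
Let $a$ be nondecreasing. Let $\varphi$ be a real Dirichlet eigenfunction of
$L_0$, with its sign chosen so that $\varphi'(1)<0$. Then
$\int_{r_0}^1\varphi\,r^{n-1}dr>0$ for every $r_0\in[0,1)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the eigenvalue, so that
$(r^{n-1}\varphi')'=(a-\nu)r^{n-1}\varphi$. Put
$I(r)=\int_{r_0}^r\varphi(s)s^{n-1}ds$ and suppose that $I(1)\le0$. The set
$J=\{r\in(r_0,1):a(r)>\nu\}$ is empty or an interval ending at $1$. We have
$\varphi>0$ on $J$. Otherwise $r^{n-1}\varphi'$ would be positive at the last
zero of $\varphi$ in $J$ and increasing afterwards, contrary to
$\varphi'(1)<0$. It follows that $I\le I(1)\le0$ on $J$.

Consider the Lipschitz function
\[
W=(\nu-a)_+I^2+2Ir^{n-1}\varphi'-r^{2n-2}\varphi^2 .
\]
Almost everywhere in $(r_0,1)$,
\[
W'=\big((\nu-a)_+\big)'I^2+2(a-\nu)_+I\,r^{n-1}\varphi
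-(2n-2)r^{2n-3}\varphi^2 .
\]
The first two terms are nonpositive and the last is negative almost everywhere.
Hence $W(1)<W(r_0)\le0$. But
$W(1)=(\nu-a(1))_+I(1)^2+2I(1)\varphi'(1)\ge0$, a contradiction.
\end{proof}

To construct examples we need to know that $a$ and $b$ can be prescribed.

\begin{lemma}\label{real}
Let $a,b\in C^\infty[0,1]$ be positive, and constant near $0$. There are $f$,
$g$, $\bar\sigma$ satisfying {\rm(A1)--(A3)} with $R_s=1$, $f'(\sigma_s)=a$ and
$\sigma_s'(1)g'(\sigma_s)=b$. If $a$ and $b$ are nondecreasing, then $f$ and $g$
are convex on $[0,\bar\sigma]$.
\end{lemma}

\begin{proof}
The function $w_1$ depends only on $a$. It is positive in $(0,1]$, and
$w_1'(0)>0$. Put
\[
\sigma_s(r)=\frac{nw_1'(0)}{a(0)}+\int_0^rw_1(s)\,ds,\qquad
\bar\sigma=\sigma_s(1).
\]
Then $\sigma_s'(1)=1$. Define $f'=a\circ\sigma_s^{-1}$ and
$g'=b\circ\sigma_s^{-1}$ on $[\sigma_s(0),\bar\sigma]$. Extend them by constants
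to the left, and as smooth positive functions to the right. They are smooth
because $a$ and $b$ are constant near $0$. Fix the constants of integration by
$f(0)=0$ and $\int_0^1g(\sigma_s)r^{n-1}dr=0$. Then $g$ vanishes at some
$\tilde\sigma\in(\sigma_s(0),\bar\sigma)$, so (A1)--(A3) hold. The function
$\Delta\sigma_s-f(\sigma_s)$ vanishes at $r=0$, and its derivative is
$-L_1w_1=0$. The solution of $-\Delta p_s=g(\sigma_s)$, $p_s(1)=\gamma$, has
$p_s'(1)=0$. Thus $(\sigma_s,p_s,\Bn)$ is the radial stationary solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\varphi_j$ be the Dirichlet eigenfunctions of $L_0$, orthonormal in
$L^2(r^{n-1}dr)$, with eigenvalues $\nu_j>0$ and $\varphi_j'(1)<0$. Green's
formula gives $\int_0^1w_0(r,z)\varphi_jr^{n-1}dr=-\varphi_j'(1)/(z+\nu_j)$. By
Parseval's identity,
\[
H_0(z)=\sum_j\frac{h_j}{z+\nu_j},\qquad
h_j=-\varphi_j'(1)\int_0^1b\,\varphi_j\,r^{n-1}dr .
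\]
Writing $b(r)=b(0)+\int_0^rb'(r_0)dr_0$ and using Lemma \ref{sign}, we get
$h_j>0$. Consequently
\[
P(y)=\sum_j\frac{h_j\nu_j}{\nu_j^2+y^2}-H_1(0),\qquad
T(y)=\sum_j\frac{h_j}{\nu_j^2+y^2}
\]
are strictly decreasing, and $T>0$. Thus $N=1$, $e_1=1$ and
$\mathcal C=(0,c_*)$. If $c>c_*$, Lemma \ref{nonradial}(ii) or Lemma
\ref{radial} provides an eigenvalue with positive real part, and instability
follows.

It remains to find convex rates with $c_1<c_H$. By the monotonicity of $P$ and
$T$, it suffices to achieve, for one value of $y$,
\begin{equation}\label{goal}
P(y)>0,\qquad T(y)<m_1 .
\end{equation}
Let $\theta$ be smooth and nondecreasing on $[0,1]$, constant near $0$, with
$\theta'(1)>0$. In Lemma \ref{real} take $a\equiv1/M$ and
$b=C_Me^{M\theta}$, where $C_M$ makes $(1-r)b\,r^{n-1}dr$ a probability measure.
As $M\to\infty$ this measure tends to $\delta_1$. Hence
$\int_0^1hb\,r^{n-1}dr\to-h'(1)$ for $h\in C^1[0,1]$ with $h(1)=0$, and these
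functionals are uniformly bounded. The functions $w_k(\cdot,z)$ and $v_k$
converge in $C^1[0,1]$ to those for $a=0$. Let $Q_k(z)$ be the value of
$\partial_rw_k(1,z)-k$ for $a=0$, and write $Q_k(iy)=x_k+i\eta_k$. Since $w_1=r$
when $a=0$, we obtain
\[
P(y)\to2-x_0,\qquad T(y)\to\eta_0/y,\qquad m_1\to Q_1'(0).
\]

With $\nu=k+n/2-1$, the standard formulas for Bessel functions \cite{Watson} give
\[
Q_k(z)=\frac{\sqrt z\,I_{\nu+1}(\sqrt z)}{I_\nu(\sqrt z)}
=\sum_{l\ge1}\frac{2z}{z+j_{\nu,l}^2},\qquad Q_k\,(n+2k+Q_{k+1})=z .
\]
In particular $Q_1'(0)=1/(n+2)$. The zeros $j_{\nu,l}$ increase with $\nu$, so
$x_1>x_2>0$. Also $x_0$ increases strictly from $0$ to $\infty$ with $y$. Choose
$y$ such that $x_0=2$. The recurrence at $z=iy$, for $k=0$ and $k=1$, yields
\[
2=\frac{y\eta_1}{|n+Q_1|^2},\qquad
\frac{\eta_0}{y}=\frac{n+x_1}{|n+Q_1|^2},\qquad
n+2+x_2=\frac{y\eta_1}{|Q_1|^2}.
\]
The first and third relations give $(n+x_2)|Q_1|^2=2n(n+2x_1)$, whence
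$|Q_1|^2>2n$. Therefore
\[
|n+Q_1|^2>n^2+2nx_1+2n\ge(n+2)(n+x_1),
\]
that is, $\eta_0/y<1/(n+2)$. For a slightly smaller $y$ this inequality persists
and $x_0<2$. So \eqref{goal} holds for large $M$.
\end{proof}

\section{The proof of Theorem \ref{T3}}

When consumption is strong, a change at the boundary reaches an interior point
after an almost deterministic delay. We use this to imitate an oscillator with
delayed feedback, a kind of system in which stability switches are familiar
\cite{CG}.

\begin{lemma}\label{delay}
Let $\alpha\in C^\infty[0,1]$ be positive, and constant near $0$. Let
$a=M^2\alpha^2$ and $\tau(r)=\int_r^1\frac{ds}{2\alpha(s)}$. For each
$r\in(0,1)$,
\[
\frac{w_0(r,Mz)}{w_0(r,0)}\to e^{-z\tau(r)}\qquad(M\to\infty),
\]
locally uniformly in $z\in\mathbb C$.
\end{lemma}

\begin{proof}
First let $z$ be real and $M$ large. The function
$\theta_z=\partial_rw_0(\cdot,Mz)/(Mw_0(\cdot,Mz))$ satisfies
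\[
\theta_z'=M(\alpha^2-\theta_z^2)+z-\frac{n-1}{r}\theta_z,\qquad\theta_z(0)=0 .
\]
Hence $0\le\theta_z\le1+\max\alpha$. In what follows, all bounds are uniform on
compact subsets of $(0,1]$. We have
$(\theta_z-\alpha)'=-M(\theta_z+\alpha)(\theta_z-\alpha)+O(1)$, and integration
gives $\theta_z-\alpha=O(1/M)$. Thus $d=M(\theta_z-\theta_0)$ is bounded. It
satisfies
\[
d'=-M(\theta_z+\theta_0)d+Mz-\frac{n-1}{r}d
=-2M\alpha\Big(d-\frac z{2\alpha}\Big)+O(1).
\]
A second integration gives $d=z/(2\alpha)+O(1/M)$. The quotient in the lemma
equals $\exp(-\int_r^1d)$, so the assertion holds for real $z$. By Lemma
\ref{laplace}, $|w_0(r,Mz)|\le w_0(r,-ML)$ for $\re z\ge-L$ and large $M$. So the
quotients are locally uniformly bounded, and Vitali's theorem completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $G$ be bounded and continuous in $\re z\ge0$ and holomorphic in $\re z>0$.
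Call $G$ \emph{admissible} if $z+cG(z)$ has no zero in $\re z\ge0$ for any
$c\in K_s$, and has a zero in $\re z>0$ for every $c\in K_u$. By Lemmas
\ref{char}, \ref{radial}, \ref{real} and Theorems \ref{T1}, \ref{abs}, it
suffices to find $a$ and $b$ as in Lemma \ref{real} such that
\begin{equation}\label{aim}
H\text{ is admissible},\qquad cm_1<1\quad\text{for all }c\in K_s .
\end{equation}

Admissibility is invariant under $G\mapsto M^{-1}G(M\,\cdot)$, $M>0$. It is also
an open property in the following sense. Let $G_j$ be uniformly bounded in
$\re z\ge0$ and converge to an admissible $G$ uniformly on compact subsets of
this closed half-plane. Then $G_j$ is admissible for large $j$. Indeed, all the
zeros in question lie in a fixed half-disc, so this follows from the compactness
of $K_s$, $K_u$ and Hurwitz's theorem.

\emph{Step 1: an admissible sum of delays.} Take an even real function in
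$C_c^\infty({\mathbb R})$ whose value at $\sqrt c$ is $1$ for $c\in K_s$ and $-1$
for $c\in K_u$. Cutting off its inverse cosine transform far out, we get a real
continuous $\ell$ with compact support in $[0,\infty)$ whose Laplace transform
satisfies
\[
\re\hat\ell(i\sqrt c)>\tfrac12\quad(c\in K_s),\qquad
\re\hat\ell(i\sqrt c)<-\tfrac12\quad(c\in K_u).
\]
For small $\eps>0$ the function $h(t)=e^{-\eps^2t}+\eps\ell(t)$ is positive. In
$\re z\ge0$ the equation $z+c\hat h(z)=0$ is equivalent to
\[
z(z+\eps^2)+c+c\eps(z+\eps^2)\hat\ell(z)=0 .
\]
The function $\hat\ell$ is entire and bounded in $\re z\ge0$. So the roots in
this half-plane stay bounded as $\eps\to0$, and can accumulate only at
$\pm i\sqrt c$. By the implicit function theorem, the only roots near these two
points are
\[
z=i\sqrt c-\tfrac12\eps c\,\hat\ell(i\sqrt c)+O(\eps^2)
\]
and its conjugate, uniformly for $c\in K_s\cup K_u$. Hence $\hat h$ is admissible
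for some small $\eps$, which we fix. Approximating $h(t)dt$ by Riemann sums, we
obtain an admissible function
\[
G(z)=\sum_{j=1}^Jp_je^{-\tau_jz},\qquad p_j>0,\quad\tau_j>0 .
\]
Choose $\eta\in(0,1)$ so small that $G-\delta$ is admissible for all
$0\le\delta\le\eta G(0)$, and $c\eta|G'(0)|<\frac12$ for all $c\in K_s$.

\emph{Step 2: the choice of $a$.} Take $\alpha$ in Lemma \ref{delay} large on
$[\eta,1]$ and small on $[0,\eta/2]$, so that $\tau(\eta)<\tau_j<\tau(0)$ for all
$j$. Define $r_j\in(0,\eta)$ by $\tau(r_j)=\tau_j$. Let $a=M^2\alpha^2$. For the
moment, replace the measure $b\,r^{n-1}dr$ in \eqref{Hk} by
\[
\mu_M=M\sum_{j=1}^J\frac{p_j}{w_0(r_j,0)}\,\delta_{r_j}.
\]
By Lemmas \ref{laplace} and \ref{delay}, $M^{-1}H_0(Mz)$ is bounded by $G(0)$ in
$\re z\ge0$ and tends to $G(z)$ locally uniformly in $\mathbb C$. In particular
$m_0\to|G'(0)|$. Since $r_j<\eta$, $w_1<w_0$ and $v_1<v_0$, we have
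\[
0\le M^{-1}H_1(0)\le\eta G(0),\qquad m_1\le\eta m_0 .
\]
Along a subsequence, $M^{-1}H(Mz)$ therefore converges to $G(z)-\delta$ for some
$\delta\in[0,\eta G(0)]$. So \eqref{aim} holds for some large $M$, which we fix.

\emph{Step 3: the choice of $b$.} The positive measure $\mu_M$ is a weak limit on
$[0,1]$ of measures $b\,r^{n-1}dr$ with $b$ smooth, positive and constant near
$0$. The corresponding functions $H_0$ and $H_1$ are uniformly bounded in
$\re z\ge0$ and converge locally uniformly in $\re z>-\min a$. Thus \eqref{aim}
holds for one such $b$. This completes the proof.
\end{proof}

\end{document}
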